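\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Cb}{\underline{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rs}{\mathcal{R}_*}
\newcommand{\du}{\partial_u}
\newcommand{\dv}{\partial_v}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the An--Lim criterion]{A short proof of trapped surface formation for the spherically symmetric Einstein--Maxwell--charged scalar field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trapped surface formation criterion of An and Lim, with its original constants. Building on a computation of An and Tan, we show that the scalar field flux obeys one linear differential inequality, in which the charge is controlled by the flux itself. One of the two original smallness assumptions turns out to be unnecessary. In the appendix the same argument gives an explicit criterion of order $\delta_0\ln(1/\delta_0)$, which contains Christodoulou's theorem.
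\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Christodoulou \cite{C1} showed that a spherically symmetric self-gravitating scalar field forms a trapped surface if a thin shell of an outgoing cone carries enough Hawking mass. His proof of weak cosmic censorship for that model \cite{C2} depends on this criterion. Analogues are due to Costa \cite{Co} for a positive cosmological constant, to Cicortas \cite{Ci} in $2+1$ dimensions, and to Athanasiou, Mondal and Yau \cite{AMY} for Yang--Mills fields.

We study the Einstein--Maxwell--charged scalar field system
\begin{equation}\label{system}
\begin{gathered}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi\big(T^{SF}_{\mu\nu}+T^{EM}_{\mu\nu}\big),\\
T^{SF}_{\mu\nu}=\re\big(D_\mu\phi\,\overline{D_\nu\phi}\big)-\tfrac12g_{\mu\nu}D^\alpha\phi\,\overline{D_\alpha\phi},\\
T^{EM}_{\mu\nu}=\tfrac1{4\pi}\big(F_{\alpha\mu}F^{\alpha}{}_{\nu}-\tfrac14g_{\mu\nu}F^{\alpha\beta}F_{\alpha\beta}\big),\\
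\nabla^\mu F_{\mu\nu}=4\pi\ee\im\big(\bar\phi D_\nu\phi\big),\qquad D^\mu D_\mu\phi=0,
\end{gathered}
\end{equation}
where $F=dA$ and $D=\nabla+i\ee A$. For trapped surface formation in this system without symmetry, see Shen and Wan \cite{SW}. In spherical symmetry there are two earlier arguments.

An and Lim \cite{AL} proved the explicit criterion stated below as Theorem \ref{main}. Following Christodoulou, they compare the values of $rD_u\phi$, and of the outgoing expansion, on the two sides of the shell. With charge, both comparisons require a lower bound on the mass in the shell. That bound then has to be propagated by a bootstrap.

An and Tan \cite{AT} later obtained a sharp criterion as one step in their proof of weak cosmic censorship for \eqref{system}. As described in \cite[\S1.3]{AT}, they replace the two comparisons by a computation of $\du\dv m$, and they work with a reduced mass ratio. They control charged terms by a separate set of estimates for $\phi$, $Q$ and $Q\phi$. These come from integrating $D_u\phi$ along incoming rays and then integrating outwards from the centre, and their constants depend on the data. We know of no earlier derivation of Theorem \ref{main}, with its explicit constants, along these lines.

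Here we show that the theorem needs neither the comparisons and the mass bootstrap of \cite{AL} nor those estimates of \cite{AT}. After a square has been completed, the only charged term left is bounded by a total $v$-derivative divided by $r^2$. The Cauchy--Schwarz inequality on a single outgoing segment bounds its integral by the initial charge and by the flux that is being propagated. No estimate for $D_u\phi$ is used.

\subsection{The Main Result}
Write the metric in double null coordinates as
\[
g=-\Omega^2(u,v)\,du\,dv+r^2(u,v)\,g_{\mathbb S^2}.
\]
The Hawking mass and the charge of the sphere $(u,v)$ are
\[
m=\frac r2\big(1+4\Omega^{-2}\du r\,\dv r\big),\qquad Q=2r^2\Omega^{-2}F_{uv}.
\]
The sphere is \emph{trapped} if $\du r<0$ and $\dv r<0$. Data are posed on the outgoing cone $C=\{u=u_0\}$, whose vertex is $(u_0,0)$, and on the incoming cone $\Cb=\{v=v_1\}$, with the normalization of Section \ref{setup}. Fix $v_2>v_1$. A subscript $i=1,2$ denotes restriction to $v=v_i$, so that $r_i$, $m_i$, $Q_i$, $\phi_i$ are functions of $u$. Set
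\begin{equation}\label{defs}
r_0:=r_2(u_0),\qquad \eta_0:=\frac{2(m_2-m_1)}{r_2}(u_0),\qquad \delta_0:=\frac{r_2}{r_1}(u_0)-1 .
\end{equation}
Define $u_*\geq u_0$ by $r_2(u_*)=\frac{3\delta_0}{1+\delta_0}r_0$, which presupposes $0<\delta_0\leq\frac12$, and let
\[
\Rs:=[u_0,u_*]\times[v_1,v_2].
\]
As in \cite{AL}, the statements concern a given smooth solution, whose domain contains $C$, $\Cb$ and $\Rs$. The existence and extension theory can be found in \cite{Ko}.

\begin{theorem}[Christodoulou \cite{C1}; recovered in the appendix]\label{chr}
Let $\ee=0$, $Q\equiv0$, and $m\geq0$ on $\Cb$. Then $\Rs$ contains a trapped surface if
\[
\eta_0>\frac{\delta_0}{(1+\delta_0)^2}\Big(\ln\frac1{2\delta_0}+5-\delta_0\Big).
\]
\end{theorem}

In the charged case we fix $\omega\in(0,\frac23)$ and make three assumptions:
\begin{gather}
\epsilon:=\sup_{C\cup\Cb}\frac{Q^2}{r^2}<1,\label{H1}\\
m\geq|Q|\quad\text{on }\Cb,\label{H2}\\
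45\,\ee^2\ell^2+160\pi\,\ee^2\ell\, r_0|\phi|^2\leq4\omega\quad\text{on }\Cb,\qquad\text{where }\ell:=\frac{v_2-v_1}{1-\epsilon}.\label{H3}
\end{gather}
The following by-product of our argument is proved in the appendix.

\begin{theorem}\label{log}
Assume \eqref{H1}--\eqref{H3}. Then $\Rs$ contains a trapped surface if
\[
\Big(1-\frac{3\omega}2\Big)\eta_0>\frac{\delta_0}{1+\delta_0}\Big(\ln\frac1{2\delta_0}+3\Big)+\epsilon .
\]
\end{theorem}

Our main purpose is to prove the next statement.

\begin{theorem}[Main Theorem; An--Lim {\cite[Theorem 1.3]{AL}}]\label{main}
Assume \eqref{H1}--\eqref{H3}, and let
\begin{align*}
g_\omega(s)&:=\frac{1+\frac\omega2}{1-\frac\omega2}\,\frac1{(1+s)^2}\bigg[\bigg(\frac{2^{1-\frac\omega2}}{\omega}+\frac1{2^{1+\frac\omega2}(1+\frac\omega2)}\bigg)s^{1-\frac\omega2}-\frac{2s}\omega-\frac{s^2}{1+\frac\omega2}\bigg],\\
k_\omega(s)&:=\frac{9\,s^{1-\frac\omega2}}{2^{1+\frac\omega2}(1+s)^2}.
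\end{align*}
Then $\Rs$ contains a trapped surface if
\begin{equation}\label{H4}
\eta_0>\max\Big\{\frac{13\epsilon}\omega,\ k_\omega(\delta_0)\Big\}+g_\omega(\delta_0).
\end{equation}
\end{theorem}

\begin{remark}
An and Lim impose one further smallness condition on $v_2-v_1$, which we do not need. Their argument starts by excluding marginally trapped as well as trapped spheres. Ours never divides by $\dv r$, and so yields $\dv r<0$ directly. Variants of the hypotheses are treated in Remarks \ref{other} and \ref{norm}.
\end{remark}

\section{Preliminaries and Set-up}\label{setup}

We use the gauge of \cite{AL}: $A_v\equiv0$, $\Omega=1$ on $C\cup\Cb$, and $\dv r=-\du r$ at the vertex $(u_0,0)$, where $r=0$. Five of the reduced field equations (see \cite{Ko} or \cite[\S2]{AL}) are needed:
\begin{align}
\dv(r\du r)&=-\frac{\Omega^2}4\Big(1-\frac{Q^2}{r^2}\Big),\label{rwave}\\
\du(\Omega^{-2}\du r)&=-4\pi r\Omega^{-2}|D_u\phi|^2,\label{rayu}\\
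\dv(\Omega^{-2}\dv r)&=-4\pi r\Omega^{-2}|\dv\phi|^2,\label{rayv}\\
D_u(r\dv\phi)&=-\dv r\,D_u\phi+i\ee\frac{\Omega^2Q\phi}{4r},\label{wave}\\
|\dv Q|&=4\pi|\ee|\,r^2\big|\im(\bar\phi\,\dv\phi)\big|.\label{maxwell}
\end{align}
Only the modulus of $\dv Q$ enters, so the sign convention in Maxwell's equation plays no role. Define
\[
h:=-4\Omega^{-2}\du r,\qquad \rho:=4\pi h\,|r\dv\phi|^2 .
\]
We have $2m=r+4(r\du r)(\Omega^{-2}\dv r)$. Together with \eqref{rwave} and \eqref{rayv}, this gives
\begin{equation}\label{mass}
h\,\dv r=1-\frac{2m}r,\qquad 2\dv m=\rho+\frac{Q^2}{r^2}\dv r,\qquad \du\dv r=-\frac{\Omega^2}{4r^3}\big(2mr-Q^2\big).
\end{equation}
The proof is about the scalar field flux and the variation of the charge along outgoing segments:
\[
\E(u,v):=\int_{v_1}^v\rho(u,v')\,dv',\qquad q(u,v):=\int_{v_1}^v|\dv Q|(u,v')\,dv'.
\]
We also use the dimensionless quantities
\[
x:=\frac{r_2}{r_0},\qquad w:=\frac{\E_2}{r_0},\qquad b:=\frac{\delta_0}{1+\delta_0},\qquad x_*:=x(u_*)=3b .
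\]
Thus $br_0$ is the initial width $(r_2-r_1)(u_0)$ of the shell.

\section{The Trapped Surface Formation Criterion for the Charged Scalar Field}

\subsection{Outline}
If no sphere of $\Rs$ is trapped, then $w\leq x$. We show that $w$ cannot decrease fast enough for this to hold down to $x=x_*$. There are two estimates.
\begin{enumerate}
\item The flux controls the charge, and so the shell does not widen (Lemma \ref{charge}).
\item Along an incoming ray, $\du\rho$ is a square plus terms controlled by step (1). This gives a linear inequality for $w$ (Proposition \ref{flux}).
\end{enumerate}
The argument by contradiction, the variable $x$ and the use of $\du\dv r\leq0$ go back to Christodoulou \cite{C1}. Lemma \ref{gauge} is \cite[Lemma 3.1]{AL}. Lemma \ref{charge} condenses \cite[Propositions 3.2 and 3.3]{AL}, with the flux in place of the mass difference. Both are proved in full below. The idea of differentiating $\rho$ along incoming rays, and that of propagating a reduced mass, are due to An and Tan \cite{AT}. Our contribution is to close the charged terms in $\E$ alone, inside the strip, and to extract the stated thresholds from the resulting inequality.

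\subsection{Estimates for $r$ and $Q$}
Throughout this section \eqref{H1}--\eqref{H3} are assumed.

\begin{lemma}\label{gauge}
In $\Rs$ we have $h\geq2(1-\epsilon)$. In particular $\du r<0$.
\end{lemma}

\begin{proof}
At the vertex of $C$, \eqref{rwave} gives $(\dv r)^2\leq\frac14$. By \eqref{rayv}, $r$ is concave along $C$, so $r\leq v/2$ there. Integrating \eqref{rwave} along $C$ now gives $-4r\du r\geq(1-\epsilon)v\geq2(1-\epsilon)r$. This is the claim on $C$, and $\du h\geq0$ by \eqref{rayu}.
\end{proof}

\emph{For the rest of this section, suppose that $\Rs$ contains no trapped surface.} Then $\dv r\geq0$ in $\Rs$. By \eqref{mass} and \eqref{H2} we have $0\leq2m_1\leq2m\leq r$, and
\begin{equation}\label{basic}
0\leq h\,\dv r\leq1,\qquad 0\leq\E\leq2(m-m_1)\leq r\leq r_0 .
\end{equation}
In particular $0\leq w\leq x$ and $\eta_0\leq1$. Integrating the equation for $\dv m$ along $C$ also gives
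\begin{equation}\label{start}
\eta_0\leq w_0+\epsilon b,\qquad\text{where }w_0:=w|_{u=u_0}.
\end{equation}

\begin{lemma}\label{charge}
In $\Rs$ we have
\[
q^2\leq\frac\omega{10}\,r\E,\qquad \du\dv r\leq0,\qquad r_2-r_1\leq br_0,\qquad r_2\leq\frac32r_1 .
\]
\end{lemma}

\begin{proof}
Let $u'\leq u_*$ be maximal such that $r_2\leq\frac32r_1$ on $[u_0,u']$. It exists because $\delta_0\leq\frac12$. Fix $(u,v)$ with $u\leq u'$, and put $P:=\int_{v_1}^vr|\dv\phi|\,dv'$. The Cauchy--Schwarz inequality and Lemma \ref{gauge} give $P^2\leq\ell\E/(8\pi)$. On the segment of integration $|\phi|\leq|\phi_1|+P/r_1$, so \eqref{maxwell} gives $q\leq4\pi|\ee|\,rP\,(|\phi_1|+P/r_1)$. Hence
\begin{equation}\label{qbound}
q^2\leq32\pi^2\ee^2r^2P^2\Big(|\phi_1|^2+\frac{P^2}{r_1^2}\Big)
\leq r\E\Big(4\pi\ee^2\ell\,r|\phi_1|^2+\frac98\ee^2\ell^2\,\frac\E r\Big)\leq\frac\omega{10}\,r\E .
\end{equation}
The last step uses $r\leq r_0$, $\E\leq r$, and \eqref{H3} divided by $40$.

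By \eqref{H1} and \eqref{H2}, $Q_1^2\leq m_1r_1$. Therefore
\[
Q^2\leq2Q_1^2+2q^2\leq r(2m_1+\E)\leq2mr ,
\]
and \eqref{mass} gives $\du\dv r\leq0$ for $u\leq u'$. So $r_2-r_1\leq br_0$ on $[u_0,u']$. If $u'<u_*$, then at $u'$ we would have $r_2>3br_0\geq3(r_2-r_1)$, that is, $r_2<\frac32r_1$. This contradicts maximality, so $u'=u_*$.
\end{proof}

\subsection{Estimate for the flux}
Since $\du r_2<0$, we may regard $w$ as a function of $x\in[x_*,1]$.

\begin{proposition}\label{flux}
On $[x_*,1]$ we have
\begin{equation}\label{ode}
\frac{dw}{dx}\leq\frac b{x-b}+\epsilon+\frac\omega2\,\frac wx .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z:=4\pi r^2\,\overline{\dv\phi}\,D_u\phi/|\du r|$. Since $h\Omega^2=4|\du r|$, equation \eqref{rayu} reads $\du h=4\pi rh|D_u\phi|^2/|\du r|$. Using also \eqref{wave}, we find
\begin{align*}
\du\rho&=4\pi|r\dv\phi|^2\du h+8\pi h\re\big(\overline{r\dv\phi}\,D_u(r\dv\phi)\big)\\
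&=|\du r|\Big[\frac hr\big(|Z|^2-2\dv r\re Z\big)+8\pi\ee\,Q\im(\bar\phi\,\dv\phi)\Big].
\end{align*}
Completing the square and using \eqref{basic},
\[
h\big(|Z|^2-2\dv r\re Z\big)\geq-h(\dv r)^2\geq-\dv r .
\]
By \eqref{maxwell}, the charged term in the bracket has modulus
\[
\frac{2|Q||\dv Q|}{r^2}\leq\frac{2(|Q_1|+q)\,\dv q}{r^2}=\frac{\dv\big(2|Q_1|q+q^2\big)}{r^2}.
\]
Now $r\geq r_1$, and $|\du r|\leq|\du r_2|$ because $\du\dv r\leq0$. Integrating over $[v_1,v_2]$ and applying Lemma \ref{charge}, we obtain
\[
\frac{dw}{dx}=-\frac{\du\E_2}{|\du r_2|}\leq\frac{r_2-r_1}{r_1}+\frac{2|Q_1|q_2+q_2^2}{r_1^2}
\leq\frac b{x-b}+\frac{Q_1^2}{r_1^2}+\frac{2q_2^2}{r_1^2}.
\]
Finally, $Q_1^2/r_1^2\leq\epsilon$ and $2q_2^2/r_1^2\leq\frac92\,q_2^2/r_2^2\leq\frac{9\omega}{20}\,w/x$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
It remains to integrate \eqref{ode} and compare constants.

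\begin{proof}
Put $a:=\frac\omega2<\frac13$ and $t:=1-x_*=\frac{1-2\delta_0}{1+\delta_0}\in[0,1)$. Inequality \eqref{ode} says that $(x^{-a}w)'\leq x^{-a}\big(\frac b{x-b}+\epsilon\big)$. Integrate this over $[x_*,1]$. Using \eqref{start}, $w(x_*)\leq x_*$, $b\leq\delta_0$ and $\int_{x_*}^1x^{-a}dx\leq\frac{t}{1-a}\leq\frac32t$, we get
\begin{equation}\label{integrated}
\eta_0\leq x_*^{1-a}+I+\epsilon\Big(\delta_0+\frac32t\Big),\qquad I:=\int_{x_*}^1\frac{b\,x^{-a}}{x-b}\,dx\geq\delta_0t .
\end{equation}

Let $y:=(1+\delta_0)x-\delta_0$. On $[x_*,1]$ we have $2\delta_0\leq y\leq x$ and $\delta_0/y=b/(x-b)$. Evaluating the first integral below gives the formula defining $g_\omega$, so
\begin{equation}\label{gbound}
g_\omega(\delta_0)=\frac{1+a}{1-a}\,\frac{\delta_0}{(1+\delta_0)^2}\int_{2\delta_0}^1\frac{y+\delta_0}{y^{2+a}}\,dy
=\frac{1+a}{1-a}\int_{x_*}^1\frac{\delta_0\,x}{y^{2+a}}\,dx\geq(1+\omega)I .
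\end{equation}
Also, since $1+\frac t2=\frac3{2(1+\delta_0)}$ and $2\delta_0\leq x_*$,
\begin{equation}\label{kbound}
k_\omega(\delta_0)=\Big(1+\frac t2\Big)x_*(2\delta_0)^{-a}\geq\Big(1+\frac t2\Big)x_*^{1-a}.
\end{equation}

Now assume \eqref{H4}. Then
\[
1\geq\eta_0>k_\omega(\delta_0)+g_\omega(\delta_0)\geq\Big(1+\frac t2\Big)(1-t)+(1+\omega)\delta_0t .
\]
This forces $t>0$ and
\[
\omega\delta_0<\frac{1+t}2-\delta_0=\frac{2+\delta_0}2\,t\leq\frac54t .
\]
Let $N:=\eta_0-g_\omega(\delta_0)>0$. By \eqref{H4} and \eqref{kbound}, we have $\epsilon\leq\omega N/13$ and $x_*^{1-a}\leq N/(1+\frac t2)\leq N(1-\frac t3)$. Insert these bounds and $I\leq g_\omega(\delta_0)$ into \eqref{integrated}. Since $\frac32\omega<1$, the result is
\[
N\leq N\Big(1-\frac t3\Big)+\frac N{13}\Big(\frac54t+t\Big)<N .
\]
This contradiction shows that $\Rs$ contains a trapped surface.
\end{proof}

\begin{remark}\label{other}
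The other smallness condition of \cite{AL}, in the form used in their proof, is $\frac94\ee^2\ell^2+12\pi\ee^2\ell L\leq\frac\omega4$ with $L:=\sup_{\Cb}r|\phi|^2$. It can replace \eqref{H3} in Theorem \ref{main}. Indeed, $r|\phi_1|^2\leq\frac32L$ gives \eqref{qbound} with $\frac\omega8$ in place of $\frac\omega{10}$. The bound $2|Q_1|q_2+q_2^2\leq2Q_1^2+\frac32q_2^2$ then gives \eqref{ode} with $2\epsilon$ in place of $\epsilon$. The contradiction persists because $\frac1{13}(\frac54+2)<\frac13$.
\end{remark}

\begin{remark}\label{norm}
The definitions \eqref{defs} are those of \cite[\S2]{AL}, which the proof there uses. The introduction of \cite{AL} prints $\eta_0/2$ and $b$ in place of $\eta_0$ and $\delta_0$. That reading of the theorem follows as well. Write the right side of \eqref{H4} as $T(\delta_0)$, so that the hypothesis becomes $\eta_0>2T(b)$ with $b\leq\frac12$. The function $T(s)/s$ decreases on $(0,\frac12]$. If $\delta_0\leq\frac12$, then $T(\delta_0)\leq2T(b)$, and Theorem \ref{main} gives a trapped surface in a smaller rectangle than required. If $\delta_0>\frac12$, then $b>\frac13$ and $\eta_0>2k_\omega(b)>1$, so $(u_0,v_2)$ is already trapped.
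\end{remark}

\section{Appendix}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{A Logarithmic Criterion for the Charged Scalar Field}
The sharp criterion in the charged case is due to An and Tan \cite{AT}. The point of Theorem \ref{log} is that the logarithmic order holds, with explicit constants, under the hypotheses of \cite{AL}.

\begin{proof}[Proof of Theorem \ref{log}]
Suppose that $\Rs$ contains no trapped surface. The last step of \eqref{qbound} discarded a factor $\max\{r/r_0,\E/r\}$, which equals $\max\{x,w/x\}$ on $v=v_2$. Keeping it in the last line of the proof of Proposition \ref{flux}, we get
\[
\frac{dw}{dx}\leq\frac b{x-b}+\epsilon+\frac\omega2\Big(w+\frac{w^2}{x^2}\Big).
\]
Let $x'$ be the smallest point of $[x_*,1]$ with $w(x')\geq w_0$. On $[x_*,x')$ we have $w\leq\min\{x,w_0\}$, so
\[
\int_{x_*}^{x'}\Big(w+\frac{w^2}{x^2}\Big)dx\leq w_0+\int_0^\infty\min\Big\{1,\frac{w_0^2}{x^2}\Big\}dx=3w_0 .
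\]
Integrating over $[x_*,x']$ and using $w(x_*)\leq3b$ gives
\[
w_0\leq3b+b\ln\frac1{2\delta_0}+\epsilon(1-3b)+\frac{3\omega}2w_0 .
\]
With \eqref{start}, this yields $(1-\frac{3\omega}2)\eta_0\leq b\big(\ln\frac1{2\delta_0}+3\big)+\epsilon$, contrary to the hypothesis.
\end{proof}

\subsection{The Uncharged Scalar Field}

\begin{proof}[Proof of Theorem \ref{chr}]
Here \eqref{H1}--\eqref{H3} hold with $\epsilon=0$ for every $\omega$. Letting $\omega\to0$ in Theorem \ref{log}, we see that $\eta_0>b\big(\ln\frac1{2\delta_0}+3\big)$ suffices. This threshold is at most the one in Theorem \ref{chr} exactly when $\delta_0\ln\frac1{2\delta_0}\leq2-4\delta_0$. That inequality holds because $\ln s\leq s-1$ and $\delta_0\leq\frac12$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AL} X. An and Z. F. Lim, \emph{Trapped surface formation for spherically symmetric Einstein--Maxwell--charged scalar field system with double null foliation}, arXiv:2005.04090. Numbering refers to the arXiv version.

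\bibitem{AT} X. An and H. K. Tan, \emph{A proof of weak cosmic censorship conjecture for the spherically symmetric Einstein--Maxwell--charged scalar field system}, arXiv:2402.16250.

\bibitem{AMY} N. Athanasiou, P. Mondal and S.-T. Yau, \emph{Formation of trapped surfaces for the spherically symmetric Einstein--Yang--Mills system with non-trivial incoming data}, arXiv:2608.09746.

\bibitem{C1} D. Christodoulou, \emph{The formation of black holes and singularities in spherically symmetric gravitational collapse}, Comm. Pure Appl. Math. \textbf{44} (1991), 339--373.

\bibitem{C2} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. \textbf{149} (1999), 183--217.

\bibitem{Ci} S. Cicortas, \emph{Weak cosmic censorship for the circularly symmetric Einstein-scalar field system in $2+1$ dimensions}, arXiv:2605.19143.

\bibitem{Co} J. L. Costa, \emph{The formation of trapped surfaces in the gravitational collapse of spherically symmetric scalar fields with a positive cosmological constant}, Class. Quantum Grav. \textbf{37} (2020), no. 19.

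\bibitem{Ko} J. Kommemi, \emph{The global structure of spherically symmetric charged scalar field spacetimes}, Comm. Math. Phys. \textbf{323} (2013), 35--106.

\bibitem{SW} D. Shen and J. Wan, \emph{Formation of trapped surfaces for the Einstein--Maxwell--charged scalar field system}, arXiv:2504.19976.

\end{thebibliography}

\end{document}
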